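# Designing to leave the least heteroscedasticity undetected: an isoperimetric inequality for power functions

Claude

*Autonomous unpublished manuscript*

## Abstract

The *blind set* of a test is the set of alternatives at which its power falls short of a prescribed value. We prove that, among all tests of a given level for a Gaussian mean, the chi-squared test has the blind set of smallest volume. This holds in every dimension and for all prescribed powers simultaneously, with no unbiasedness or symmetry requirement on the competitors. The F test has the same property when the variance is unknown and there are at least two error degrees of freedom.

We deduce that, for detecting heteroscedasticity in a non-linear regression, the $\mathrm D_s$-optimal design asymptotically minimizes the blind volume over all fixed designs and all tests, whatever the number $s$ of variance parameters. For exponential variance functions we also treat randomized and sequential designs in finite samples. The $\mathrm D_s$-criterion still determines the smallest blind volume, up to dimension-free constants in its radius, and randomization removes a factor of order $\sqrt s$ that every fixed design asymptotically pays in sample size.

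## 1 Introduction

Consider the regression model

$$
y_i=\mu(x_i;\beta)+\varepsilon_i,\qquad \varepsilon_i\sim N\big(0,\sigma^2h(x_i;\gamma)\big),\qquad i=1,\dots,n, \tag{1}
$$

with independent errors, experimental points in a compact set $\mathcal X$, and a variance parameter $\gamma\in\mathbb R^s$. We assume $h(\cdot\,;\gamma_0)\equiv1$, and we wish to design the experiment for testing $H_0:\gamma=\gamma_0$.

Lanteri et al. (2022) related two design criteria to the noncentrality parameter of the likelihood-based tests under the alternatives $\gamma_0+\lambda/\sqrt n$. The KL-optimal design maximizes this parameter in the limit, but it requires knowledge of the direction of $\lambda$. The $\mathrm D_s$-optimal design requires no such knowledge, but it was shown to maximize the noncentrality parameter only for $s=1$. This leaves open what the $\mathrm D_s$-optimal design achieves, in terms of power, when $\gamma$ is a vector of unknown direction.

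We answer this question as follows. Fix a level $\alpha$ and a target power $\eta$, with $0<\alpha<\eta<1$. Call the set of alternatives with power below $\eta$ the *blind set*. We minimize its volume jointly over the design and the test.

For the chi-squared and F tests the blind set is an ellipsoid, and minimizing its volume gives the determinant criterion of Wald (1943). The difficulty is to exclude all other tests. The known optimality properties concern averages or limits of the power function:

- Wald (1942) showed that the F test maximizes the average power on each sphere.
- By the argument of Pratt (1961), the chi-squared test minimizes the integral of the type II error.
- Isaacson (1951) and Kiefer (1958) showed that these tests are of type D: among unbiased tests, they maximize the Gaussian curvature of the power function at the null. This is Kiefer's justification of the determinant criterion, and it corresponds to the limit $\eta\downarrow\alpha$.
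- Kock and Preinerstorfer (2021) showed that, as the dimension tends to infinity, the alternatives at which another test substantially improves on the chi-squared test have vanishing relative volume.

These results do not determine the smallest blind set at a power such as $0.8$. We prove that the chi-squared and F tests are exactly optimal for every $\eta$.

The proof has two parts. We first show that an explicit transform of any power function is a supersolution of a linear elliptic equation. This is a second-order counterpart, with balls as extremal sets, of the gradient bound for Gaussian convolutions in Bakry and Ledoux (1996), for which half-spaces are extremal. We then compare level sets by the method of Talenti (1976) and Chiti (1982).

Kiefer (1958) also found that the classical optimality properties fail once the design may be chosen at random. We measure this failure in terms of the blind volume, for every design space, and we show that sequential designs improve on randomized ones by at most a constant factor in its radius.

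Section 2 states the isoperimetric inequality. Section 3 derives the optimality of the $\mathrm D_s$-criterion for model (1). Section 4 treats randomized and sequential designs, and Section 5 gives two examples. All proofs are in the Appendix.

## 2 The smallest blind set of a test

We write $|K|$ for the Lebesgue measure of $K\subseteq\mathbb R^s$ and $\omega_s$ for that of the unit ball. Consider independent observations

$$
X\sim N_s(\sigma\theta,\sigma^2I_s),\qquad \nu S^2/\sigma^2\sim\chi^2_\nu, \tag{2}
$$

and the hypothesis $\theta=0$. By convention, $\nu=\infty$ denotes the case of known variance, $\sigma=S=1$.

A test is a measurable function $\varphi(X,S)\in[0,1]$. It has level $\alpha$ if $\sup_\sigma E_{0,\sigma}\varphi\le\alpha$. Its guaranteed power and its blind set are

$$
\pi_\varphi(\theta)=\inf_\sigma E_{\theta,\sigma}\varphi,\qquad K_\eta(\varphi)=\{\theta:\pi_\varphi(\theta)<\eta\}.
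$$

The blind set is open, because $\pi_\varphi$ is upper semicontinuous. A test is *scale invariant* if it is a function of $X/S$. For $\nu=\infty$ this is no restriction.

The standard test is $\varphi^*=\mathbf 1\{\|X\|^2>q_\alpha S^2\}$, with $q_\alpha$ chosen to give size $\alpha$. It is the chi-squared test if $\nu=\infty$ and the F test otherwise. Let $\delta_{s,\nu}=\delta_{s,\nu}(\alpha,\eta)$ be the value of $\|\theta\|^2$ at which its power equals $\eta$, and put $\delta_s=\delta_{s,\infty}$.

**Theorem 1.** *Let $s\ge1$, $2\le\nu\le\infty$ and $0<\alpha<\eta<1$. Every test $\varphi$ of level $\alpha$ satisfies*

$$
|K_\eta(\varphi)|\ \ge\ |K_\eta(\varphi^*)|=\omega_s\,\delta_{s,\nu}^{s/2}.
$$

*If $\varphi$ is scale invariant, in particular if $\nu=\infty$, equality holds only when $\varphi=\varphi^*$ almost everywhere.*

**Remark 1.** For $\eta\le\alpha$ the blind set of $\varphi^*$ is empty. Integrating Theorem 1 over $\eta$ therefore shows that $\varphi^*$ minimizes

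$$
\int_{\mathbb R^s}\ell\big(1-\pi_\varphi(\theta)\big)\,d\theta
$$

for every continuous nondecreasing loss $\ell$ with $\ell(0)=0$. Pratt's property is the case $\ell(t)=t$.

Theorem 1 solves the joint choice of design and test in the linear model, in finite samples.

**Corollary 1.** *Let $y\sim N_n(A_1\beta+A_2\gamma,\sigma^2I_n)$, with $\sigma$ known or with $\nu\ge2$ error degrees of freedom. Suppose that $C=A_2^T(I_n-P)A_2$ is nonsingular, where $P$ is the orthogonal projection onto the range of $A_1$. For every level $\alpha$ test of $\gamma=0$, the set of values of $\gamma/\sigma$ whose guaranteed power is below $\eta$ has volume at least*

$$
\omega_s\,\delta_{s,\nu}^{s/2}(\det C)^{-1/2},
$$

*and the standard test attains this value. Hence, in any family of such designs with a common $\nu$, a design admits a test of smallest blind volume if and only if it is $\mathrm D_s$-optimal.*

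We now state the differential inequality behind Theorem 1. Set $\sigma=1$, fix $q>0$, and let $\kappa=q/\nu$, so that $\kappa=0$ when $\nu=\infty$. With $\chi^2_s(\delta)$ a noncentral chi-squared variable independent of $S$, define

$$
U(\delta)=P\{\chi^2_s(\delta)\le qS^2\},\qquad \mathcal L=(1+\kappa)\Delta+\kappa\,\theta\cdot\nabla,
$$

and

$$
\Lambda(\delta)=
\begin{cases}
{}_0F_1\big(\tfrac s2;\ \tfrac{q\delta}4\big),&\nu=\infty,\\[4pt]
{}_1F_1\big(-\tfrac\nu2;\ \tfrac s2;\ -\tfrac{\kappa\delta}{2(1+\kappa)}\big),&\nu<\infty.
\end{cases}
$$

On $[0,\infty)$, the function $U$ decreases strictly to $0$, and $\Lambda$ increases strictly from $\Lambda(0)=1$.

**Theorem 2.** *Let $2\le\nu\le\infty$, let $\varphi$ be scale invariant, and put $u=1-\pi_\varphi$. If $0<u\le U(0)$ on $\mathbb R^s$, then $w=\Lambda\circ U^{-1}\circ u$ is smooth and*

$$
\mathcal Lw\le q\,w\qquad\text{on }\mathbb R^s.
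$$

*Equality holds everywhere for the test $\mathbf 1\{\|X\|^2>qS^2\}$.*

Here $U^{-1}(u(\theta))$ is the noncentrality parameter that the standard test with critical value $q$ needs in order to match the power of $\varphi$ at $\theta$. For known variance the inequality reads $\Delta w\le qw$.

## 3 $\mathrm D_s$-criterion and blind volume

We return to model (1). Assume that $h$ is twice continuously differentiable in $\gamma$ near $\gamma_0$, with Hessian bounded there uniformly in $x$. Assume also that $z(x)=\nabla_\gamma h(x;\gamma_0)$ is continuous and that $z(\mathcal X)$ lies in no affine hyperplane. No condition is imposed on $\mu$.

For a probability measure $\xi$ on $\mathcal X$, the information matrix for $\gamma$ at $\gamma_0$ (Lanteri et al., 2022) and the $\mathrm D_s$-criterion are

$$
\mathcal I(\xi)=\tfrac12\operatorname{Cov}_\xi z,\qquad \Phi(\xi)=\{\det\mathcal I(\xi)\}^{1/s}.
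$$

Let $\xi^*$ be a maximizer of $\Phi$ with finite support $x_1^*,\dots,x_k^*$ and weights $\xi_1^*,\dots,\xi_k^*$. Put $\Phi^*=\Phi(\xi^*)>0$ and $\bar z^*=\int z\,d\xi^*$.

A *procedure* consists of a design with $n$ runs and a test. Its size is the supremum over $(\beta,\sigma^2)$ of the rejection probability at $\gamma_0$. Its guaranteed power at $\gamma$ is the corresponding infimum. Its blind set $K_n$ consists of the $\gamma$ with guaranteed power below $\eta$.

In this section the designs are *fixed*: the points $x_1,\dots,x_n$ are nonrandom, with empirical measure $\xi_n$. The lower and upper local blind volumes of a sequence of procedures are

$$
\underline V=\lim_{L\to\infty}\liminf_{n\to\infty}V_{n,L},\qquad
\overline V=\lim_{L\to\infty}\limsup_{n\to\infty}V_{n,L},
$$

where

$$
V_{n,L}=\big|\{\lambda:\ \|\lambda\|\le L,\ \gamma_0+\lambda/\sqrt n\in K_n\}\big|.
$$

The following Wald-type procedure will be optimal. Take $n_j$ observations at $x_j^*$, with $n_j/n\to\xi_j^*$, and let $S_j^2$ be their sample variance. Reject when

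$$
W_n^T\,\mathcal I(\xi^*)^{-1}W_n>\chi^2_{s;1-\alpha},\qquad
W_n=\frac{\sqrt n}2\sum_{j=1}^k\xi_j^*\{z(x_j^*)-\bar z^*\}\log S_j^2. \tag{3}
$$

**Theorem 3.** *Let $V^*=\omega_s(\delta_s/\Phi^*)^{s/2}$. Consider any sequence of fixed designs and tests with size at most $\alpha+o(1)$.*

1. *We have $\underline V\ge V^*$.*
2. *If $\overline V=V^*$, then $\Phi(\xi_n)\to\Phi^*$.*
3. *Procedure (3) has size $\alpha+o(1)$ and satisfies $\underline V=\overline V=V^*$ for every $\eta\in(\alpha,1)$.*

Thus the $\mathrm D_s$-optimal design leaves the smallest volume of local alternatives undetected, for every $s$. No choice of test can compensate for a loss of $\mathrm D_s$-efficiency.

## 4 Randomized and sequential designs

To compare different dimensions, let $R(K)=(|K|/\omega_s)^{1/s}$ be the radius of the ball with the same volume as $K$. By Theorem 3, fixed designs satisfy

$$
\liminf_{n\to\infty}\ n\,\Phi^*R(K_n)^2\ \ge\ \delta_s . \tag{4}
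$$

By the central limit theorem, $\delta_s\sim(z_{1-\alpha}+z_\eta)\sqrt{2s}$ as $s\to\infty$, where $z_p$ is the standard normal $p$-quantile. So the price of the $s$ degrees of freedom is paid by every test based on a fixed design.

In a *randomized* design, the points are drawn at random before any response is observed. In a *sequential* design, each point may also depend on the earlier responses. In both cases, size and power are computed over the design as well as the responses.

**Theorem 4.** *Let $h(x;\gamma)=\exp\{\gamma^Tz(x)\}$, with $\gamma\in\mathbb R^s$ and $\gamma_0=0$.*

1. *For every $n$, every sequential design and every test of size at most $\alpha$,*
$$
n\,\Phi^*R(K_n)^2\ \ge\ (\eta-\alpha)^2/8 .
$$
2. *Let $a=\lceil\log\{4/(1-\eta)\}\rceil$. For every $n\ge16a(s+1)$, there are a randomized design and a test of size at most $\alpha$ with*
$$
n\,\Phi^*R(K_n)^2\ \le\ C(\alpha,\eta).
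$$

*The constant $C(\alpha,\eta)$ does not depend on $n$, $s$, $\mathcal X$, $z$ or $\mu$.*

The design in part 2 uses $s+1$ fixed points and $O(\log(s+1))$ points drawn from $\xi^*$. The latter are replicated on a geometric range of scales, following Levin's allocation of work (see Goldreich, 2014). The test uses the maximum variance ratio of Hartley (1950). To bound the volume, we combine the equivalence theorem of Kiefer and Wolfowitz (1960) with the Brascamp–Lieb inequality, in the manner of Ball (1989).

## 5 Applications

We take two variance functions studied by Lanteri et al. (2022), on $\mathcal X=[0,1]$, and allow local alternatives of either sign. Let $\alpha=0.05$ and $\eta=0.8$, so that $\delta_1\approx7.849$ and $\delta_2\approx9.635$. All statements in this section concern fixed designs.

**Case 1: $h(x;\gamma)=e^{\gamma x}$.** The optimal design puts equal weights at $0$ and $1$, and $\Phi^*=1/8$. The local blind set of any procedure has length at least $2\sqrt{8\delta_1}\approx15.85$. A biased test can shorten the blind set on one side of the null, but only by lengthening it at least as much on the other.

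**Case 2: $h(x;\gamma)=1+\gamma_1x+\gamma_2x^2$.** The proof of Theorem 3 also shows that the smallest local blind volume for a given finitely supported design $\xi$ is $\omega_s\{\delta_s/\Phi(\xi)\}^{s/2}$. This gives the following values.

| Design (equal weights) | $\det\mathcal I(\xi)$ | Smallest blind area over all tests |
|---|---|---|
| $\mathrm D_2$-optimal: $0,\ \frac12,\ 1$ | $1/1728$ | $\approx1258$ |
| Uniform: $0,\ \frac14,\ \frac12,\ \frac34,\ 1$ | $7/20480$ | $\approx1637$ |
| Limiting KL-optimal for $\lambda_1,\lambda_2>0$: $0,\ 1$ | $0$ | $\infty$ |

The last design is the best one for the directions it targets, but it cannot detect alternatives with $\lambda_1=-\lambda_2$. By Theorem 3, no fixed design and no test improve on the first row.

## 6 Conclusions

The chi-squared and F tests minimize the volume of the undetected alternatives at every target power. This gives the $\mathrm D_s$-criterion an exact meaning in terms of power. The optimality holds in finite samples for linear hypotheses, and asymptotically for the detection of heteroscedasticity with any number of variance parameters.

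For exponential variance functions, the same criterion governs randomized and sequential designs. The smallest squared blind radius is then of order $1/(n\Phi^*)$, whereas fixed designs need at least $\delta_s/(n\Phi^*)$ asymptotically.

The results have three limitations. Theorem 1 does not cover $\nu=1$, where the log-concavity used in Lemma 1 fails. The constant in part 2 of Theorem 4 is large and has not been optimized. Finally, a small volume does not by itself bound the length of the blind set in its worst direction.

## Appendix: proofs and technical results

In the proofs of Theorems 1 and 2 we set $\sigma=1$, and $Z\sim N_s(0,I_s)$ is independent of $S$. We begin with two lemmas needed for Theorem 2.

Let $F_k(b;\delta)$ and $f_k(b;\delta)$ be the distribution function and the density of $\chi^2_k(\delta)-qS^2$ at $b$. The density is positive and jointly continuous for $b>-q$ if $\nu=\infty$, and for all real $b$ if $2\le\nu<\infty$.

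For central chi-squared laws, integration by parts gives $F_k-F_{k+2}=2f_{k+2}$. This identity is preserved by Poisson mixing and by convolution with the law of $-qS^2$. Differentiating it in $b$, and differentiating the Poisson weights in $\delta$, we obtain

$$
\partial_\delta F_k=-f_{k+2},\qquad 2\,\partial_\delta f_k=f_{k+2}-f_k,\qquad 2\,\partial_bf_{k+2}=f_k-f_{k+2}. \tag{5}
$$

Fix $t\in(0,1)$. Define $b(\delta)$ and $m(\delta)$ by

$$
F_s(b(\delta);\delta)=t,\qquad m(\delta)=2f_{s+2}(b(\delta);\delta)>0 .
$$

**Lemma 1.** *The function $m$ is continuous and nonincreasing on $[0,\infty)$.*

*Proof.* By (5) and the implicit function theorem, $b'=f_{s+2}/f_s$. Hence

$$
m'=(f_{s+4}-f_{s+2})+(f_s-f_{s+2})\frac{f_{s+2}}{f_s}=\frac{f_sf_{s+4}-f_{s+2}^2}{f_s}.
$$

Put $g=f_{s+4}(\cdot\,;\delta)$. By (5), $f_{s+2}=g+2g'$ and $f_s=g+4g'+4g''$, so

$$
f_sf_{s+4}-f_{s+2}^2=4(gg''-g'^2).
$$

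It suffices to show that $g$ is log-concave.

The density of $\chi^2_k(\delta)$ is log-concave for $k\ge2$ (Finner and Roters, 1997). Indeed, at $v>0$ it is proportional to $v^{k/2-1}e^{-v/2}\prod_j(1+\delta v/c_j^2)$, where the $c_j$ are the positive zeros of the Bessel function $J_{k/2-1}$. This settles the case $\nu=\infty$. For $2\le\nu<\infty$ the density of $-qS^2$ is also log-concave, and convolution preserves log-concavity. ∎

For a measurable function $\psi(Z,S)\in[0,1]$, put

$$
G(\psi)=E\{\psi\,(qS^2-\|Z\|^2)\},\qquad p(\psi)=\|E(\psi Z)\|.
$$

For $r\ge0$ and a unit vector $e$, put

$$
\psi_r=\mathbf 1\{\|Z+re\|^2\le qS^2+b(r^2)\}.
$$

Then $E\psi_r=t$. The vector $E(\psi_rZ)$ is the gradient of $\theta\mapsto F_s(b(r^2);\|\theta\|^2)$ at $\theta=re$, so by (5) it equals $-r\,m(r^2)\,e$. In particular $p(\psi_r)=r\,m(r^2)$. Neither $G(\psi_r)$ nor $p(\psi_r)$ depends on $e$.

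**Lemma 2.** *If $E\psi=t$, then for every $\rho\ge0$,*

$$
G(\psi)+\frac{p(\psi)^2}{m(\rho^2)}\ \le\ G(\psi_\rho)+\frac{p(\psi_\rho)^2}{m(\rho^2)} .
$$

*Proof.* Choose $e$ so that $E(\psi Z)=-p(\psi)e$. As in the Neyman–Pearson lemma,

$$
E\big[(\psi_r-\psi)\{qS^2+b(r^2)-\|Z+re\|^2\}\big]\ge0 .
$$

Since $E\psi_r=E\psi$, this says that

$$
G(\psi)+2r\,p(\psi)\ \le\ H(r):=G(\psi_r)+2r\,p(\psi_r)\qquad(r\ge0). \tag{6}
$$

Applying (6) to $\psi=\psi_{r'}$ gives $H(r)\ge H(r')+2(r-r')p(\psi_{r'})$ for all $r,r'\ge0$. Since $p(\psi_r)$ is continuous in $r$, it follows that $H'(r)=2r\,m(r^2)$. By Lemma 1,

$$
H(r)-H(\rho)=\int_{\rho^2}^{r^2}m(\delta)\,d\delta\le(r^2-\rho^2)\,m(\rho^2).
$$

Write $m=m(\rho^2)$ and take $r=p(\psi)/m$ in (6). We get

$$
G(\psi)+\frac{p(\psi)^2}m\le H(\rho)-\rho^2m=G(\psi_\rho)+\rho^2m .
$$

Finally, $\rho^2m=p(\psi_\rho)^2/m$. ∎

**Theorem 2.**

*Proof.* Fix $\theta$, and let $\psi(Z,S)=1-\varphi(\theta+Z,S)$. Differentiation of the Gaussian density shows that $u$ is smooth, with

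$$
u=E\psi,\qquad\nabla u=E(\psi Z),\qquad\Delta u=E\{\psi(\|Z\|^2-s)\}.
$$

If $\nu<\infty$, scale invariance means that $E_{\theta,\sigma}\varphi$ does not depend on $\sigma$. The score for $\sigma$ in model (2), at $\sigma=1$, is $\|Z\|^2-s+\theta\cdot Z+\nu(S^2-1)$. Therefore

$$
\Delta u+\theta\cdot\nabla u+\nu E\{\psi(S^2-1)\}=0 .
$$

For both finite and infinite $\nu$, we obtain

$$
G(\psi)=(q-s)u-\mathcal Lu. \tag{7}
$$

Apply Lemma 2 with $t=u(\theta)$ and $\rho^2=U^{-1}(t)$. Then $b(\rho^2)=0$, and $m:=m(\rho^2)=-2U'(\rho^2)$ by (5). Moreover, $\psi_\rho$ is the acceptance indicator of the test $\mathbf 1\{\|X\|^2>qS^2\}$ at the parameter $\rho e$. That test has acceptance probability $u_0=U(\|\cdot\|^2)$, and $u_0(\rho e)=u(\theta)$. Using (7) for both tests, Lemma 2 becomes

$$
\Big(-\mathcal Lu+\frac{\|\nabla u\|^2}m\Big)(\theta)\ \le\ \Big(-\mathcal Lu_0+\frac{\|\nabla u_0\|^2}m\Big)(\rho e). \tag{8}
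$$

We next show that, for a constant $c>0$,

$$
\Lambda'(\delta)=-c\,e^{\delta/\{2(1+\kappa)\}}\,U'(\delta). \tag{9}
$$

Recall that $-U'(\delta)=f_{s+2}(0;\delta)$. If $\nu=\infty$, this is a positive multiple of $e^{-\delta/2}\,{}_0F_1(\frac s2+1;\frac{q\delta}4)$, which gives (9).

If $\nu<\infty$, put $v=\kappa\delta/\{2(1+\kappa)\}$. Integrating the Poisson series term by term against the law of $S^2$ shows that $-U'(\delta)$ is a positive multiple of $e^{-\delta/2}\,{}_1F_1(\frac{s+\nu}2;\frac s2+1;v)$. On the other hand, $\Lambda'(\delta)$ is a positive multiple of

$$
{}_1F_1\big(1-\tfrac\nu2;\tfrac s2+1;-v\big)=e^{-v}\,{}_1F_1\big(\tfrac{s+\nu}2;\tfrac s2+1;v\big),
$$

by Kummer's transformation. This proves (9), and in particular $\Lambda'>0$.

The function $w_0=\Lambda(\|\cdot\|^2)$ satisfies, at $\|\theta\|^2=\delta$,

$$
\mathcal Lw_0=(1+\kappa)(4\delta\Lambda''+2s\Lambda')+2\kappa\delta\Lambda'=q\Lambda=qw_0, \tag{10}
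$$

where the second equality is the differential equation of ${}_0F_1$ or ${}_1F_1$.

Let $\Psi=\Lambda\circ U^{-1}$. Since $U$ is entire and $U'<0$ on $[0,\infty)$, the function $\Psi$ is smooth on a neighbourhood of $(0,U(0)]$. By (9),

$$
\Psi'(U(\delta))=-c\,e^{\delta/\{2(1+\kappa)\}}<0 .
$$

Differentiating in $\delta$ gives $(1+\kappa)\Psi''(t)=-\Psi'(t)/m$. Hence, at $\theta$,

$$
\mathcal Lw=\Psi'(t)\,\mathcal Lu+(1+\kappa)\Psi''(t)\|\nabla u\|^2=|\Psi'(t)|\Big(-\mathcal Lu+\frac{\|\nabla u\|^2}m\Big). \tag{11}
$$

The same formula holds for $w_0=\Psi\circ u_0$ at $\rho e$, with the same $t$ and $m$. By (8) and (10),

$$
\mathcal Lw(\theta)\le\mathcal Lw_0(\rho e)=q\Lambda(\rho^2)=q\,w(\theta).\qquad∎
$$

The next lemma converts the differential inequality into a volume bound.

**Lemma 3.** *Let $w$ be smooth on $\mathbb R^s$, with $\min w=1$ and $\mathcal Lw\le qw$. Let $t_1=\Lambda(\delta)$ for some $\delta>0$, and suppose that $\{w\le t\}$ is bounded for every $t<t_1$. Then*

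$$
|\{w<t_1\}|\ge\omega_s\delta^{s/2}.
$$

*If equality holds, then $\mathcal Lw=qw$ on $\{w<t_1\}$.*

*Proof.* We may assume that the volume is finite. For $1<t\le t_1$, write

$$
V(t)=|\{w<t\}|=\omega_sD(t)^{s/2},\qquad
N(t)=qt-(q+\kappa s)\int_1^t\Big\{\frac{D(\tau)}{D(t)}\Big\}^{s/2}d\tau .
$$

The function $D$ is positive, nondecreasing and left-continuous, and therefore lower semicontinuous. The function $N$ is left-continuous. Let $D_0=\Lambda^{-1}$ and $N_0$ be the corresponding functions for $w_0$.

**a) A differential inequality for $D$.** By Sard's theorem, almost every $t\in(1,t_1)$ is a regular value of $w$. For such $t$, the divergence theorem gives

$$
\int_{\{w<t\}}\theta\cdot\nabla w=s\int_{\{w<t\}}(t-w)=s\int_1^tV(\tau)\,d\tau .
$$

Consequently,

$$
(1+\kappa)\int_{\{w=t\}}\|\nabla w\|=(1+\kappa)\int_{\{w<t\}}\Delta w\le\int_{\{w<t\}}(qw-\kappa\,\theta\cdot\nabla w)=V(t)N(t). \tag{12}
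$$

By the coarea formula, $V'(t)=\int_{\{w=t\}}\|\nabla w\|^{-1}$. The Euclidean isoperimetric inequality and the Cauchy–Schwarz inequality give

$$
\frac{s^2V(t)^2}{D(t)}\le\big(\text{surface area of }\{w=t\}\big)^2\le V'(t)\int_{\{w=t\}}\|\nabla w\| .
$$

Since $V'=sVD'/(2D)$, we conclude that

$$
D'(t)\,N(t)\ge c_0:=2s(1+\kappa)\qquad\text{for almost every }t\in(1,t_1). \tag{13}
$$

In particular, $N>0$ almost everywhere. For $w_0$ every step is an equality, so $D_0'N_0=c_0$ on $(1,t_1]$.

**b) Behaviour at a minimum of $D/D_0$.** Suppose that $D/D_0$ attains its infimum $\ell$ over $(1,t_1]$ at a point $\bar t$. Then $D(\tau)/D(\bar t)\ge D_0(\tau)/D_0(\bar t)$ for $\tau<\bar t$. Hence $N(\bar t)\le N_0(\bar t)$. By left-continuity, equality requires $D=\ell D_0$ on $(1,\bar t\,]$.

For $t<\bar t$, monotonicity of $D$ and (13) give

$$
\ell\{D_0(\bar t)-D_0(t)\}\ge D(\bar t)-D(t)\ge\int_t^{\bar t}\frac{c_0}{N(\tau)}\,d\tau .
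$$

Divide by $\bar t-t$ and let $t\uparrow\bar t$. We find that $N(\bar t)>0$ and $\ell D_0'(\bar t)\ge c_0/N(\bar t)$. Thus

$$
\ell\ge N_0(\bar t)/N(\bar t)\ge1 .
$$

If $\ell=1$, then $N(\bar t)=N_0(\bar t)$, and so $D=D_0$ on $(1,\bar t\,]$.

**c) Conclusion.** Since $N(t)\le qt$, inequality (13) gives $D(t)\ge(c_0/q)\log t$. By (10), $D_0'(1)=c_0/q$. Hence $\liminf_{t\downarrow1}D(t)/D_0(t)\ge1$.

If the infimum of $D/D_0$ were below $1$, it would be attained, by lower semicontinuity. This contradicts b). Therefore $D(t_1)\ge D_0(t_1)=\delta$.

If $D(t_1)=\delta$, then b) applies with $\bar t=t_1$ and $\ell=1$, so $D=D_0$ throughout. Then (13), and hence (12), is an equality for almost every $t$. The continuous nonnegative function $qw-\mathcal Lw$ must therefore vanish on $\{w<t_1\}$. ∎

**Theorem 1.**

*Proof.* If $\nu<\infty$, the Hunt–Stein theorem for the scale group (Lehmann and Romano, 2005, Section 8.5) provides a scale invariant test $\bar\varphi$ such that

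$$
\inf_\sigma E_{\theta,\sigma}\varphi\le E_{\theta,1}\bar\varphi\le\sup_\sigma E_{\theta,\sigma}\varphi\qquad\text{for all }\theta .
$$

This test has level $\alpha$, and $K_\eta(\bar\varphi)\subseteq K_\eta(\varphi)$. So we may assume that $\varphi$ is scale invariant.

Put $u=1-\pi_\varphi$, so that $K=K_\eta(\varphi)=\{u>1-\eta\}$. We may assume that $|K|<\infty$. Since $\|\nabla u\|\le1$, every point of $\{u\ge c\}$, with $c>1-\eta$, is the centre of an open ball of radius $c-(1-\eta)$ contained in $K$. Hence $\{u\ge c\}$ is bounded.

As $u(0)\ge1-\alpha>1-\eta$, the function $u$ attains its maximum. The laws in (2) are mutually absolutely continuous, so $u>0$ everywhere. For the same reason $\max u<1$, since otherwise $u\equiv1$ and $K=\mathbb R^s$.

Choose $q$ so that $U(0)=\max u$. Then $q\ge q_\alpha$. Define $\delta$ by $U(\delta)=1-\eta$. Then $\delta\ge\delta_{s,\nu}$, with equality only if $q=q_\alpha$.

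By Theorem 2, the function $w=\Lambda\circ U^{-1}\circ u$ satisfies the assumptions of Lemma 3, and $K=\{w<\Lambda(\delta)\}$. Therefore

$$
|K|\ge\omega_s\delta^{s/2}\ge\omega_s\delta_{s,\nu}^{s/2}.
$$

Suppose that equality holds. Then $q=q_\alpha$, so $u(0)=\max u=1-\alpha$ and $\nabla u(0)=0$. By Lemma 3, $\mathcal Lw(0)=qw(0)$. By (11), this means that (8) is an equality at $\theta=0$, where $\rho=0$. By (7),

$$
E_{0,1}\{(\varphi-\varphi^*)(q_\alpha S^2-\|X\|^2)\}=0 .
$$

The integrand is nonnegative, so $\varphi=\varphi^*$ almost everywhere. ∎

**Corollary 1.**

*Proof.* A sufficient statistic consists of three independent parts: $X=C^{1/2}\hat\gamma$, the residual mean square $S^2$ (if $\sigma$ is unknown), and $Py$. The mean of $Py$ ranges freely over the range of $A_1$.

Apply the Hunt–Stein theorem to the group of translations of $Py$. Any test can then be replaced by a test based on $(X,S)$, with the same level and no smaller guaranteed power. The pair $(X,S)$ follows model (2) with $\theta=C^{1/2}\gamma/\sigma$. The result follows from Theorem 1 and a linear change of variables. ∎

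**Theorem 3.**

*Proof.* We first show that every subsequence has a further subsequence along which $\mathcal I(\xi_n)$ converges to some matrix $\mathcal I$ and

$$
\lim_{L\to\infty}\liminf_nV_{n,L}\ge\omega_s\delta_s^{s/2}(\det\mathcal I)^{-1/2}. \tag{14}
$$

The right-hand side is infinite if $\mathcal I$ is singular.

Fix $\beta$, and let $P_n$ be the law of the data under $(\beta,1,\gamma_0)$. Put $\bar z_n=\int z\,d\xi_n$, and let $P_{n,\lambda}$ be the law under

$$
\big(\beta,\ \exp(-\lambda^T\bar z_n/\sqrt n),\ \gamma_0+\lambda/\sqrt n\big).
$$

Under $P_{n,\lambda}$, the log-variance of the $i$th observation is

$$
g_i=\lambda^T\{z(x_i)-\bar z_n\}/\sqrt n+O(1/n),
$$

uniformly in $i$. Under $P_n$, therefore,

$$
\log\frac{dP_{n,\lambda}}{dP_n}=\frac12\sum_i\{\varepsilon_i^2(1-e^{-g_i})-g_i\}=\lambda^TT_n-\tfrac12\lambda^T\mathcal I(\xi_n)\lambda+o_P(1),
$$

where

$$
T_n=\frac1{2\sqrt n}\sum_i\{z(x_i)-\bar z_n\}(\varepsilon_i^2-1).
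$$

Pass to a subsequence along which $\mathcal I(\xi_n)\to\mathcal I$. By Lyapunov's theorem, $T_n$ converges in law to $T\sim N_s(0,\mathcal I)$. Along a further subsequence, the tests $\varphi_n$ converge in law jointly with $T_n$. Let $\varphi(T)$ be the conditional expectation of their limit given $T$. Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6) gives, for every $\lambda$,

$$
E_{n,\lambda}\varphi_n\ \to\ E\big\{\varphi(T)\,e^{\lambda^TT-\lambda^T\mathcal I\lambda/2}\big\}=\pi(\mathcal I^{1/2}\lambda).
$$

Here $\pi$ is the power function of the test $\varphi(\mathcal I^{1/2}X)$ in model (2) with $\nu=\infty$. This test has level $\alpha$.

The guaranteed power at $\gamma_0+\lambda/\sqrt n$ is at most $E_{n,\lambda}\varphi_n$. So each $\lambda$ in $K=\{\lambda:\pi(\mathcal I^{1/2}\lambda)<\eta\}$ is eventually blind. By Fatou's lemma, the left-hand side of (14) is at least $|K|$.

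If $\mathcal I$ is nonsingular, (14) now follows from Theorem 1. Otherwise $K$ is a nonempty open set invariant under translations along a line, and $|K|=\infty$.

For part 1, suppose that $\underline V<\infty$. Choose $n_1<n_2<\cdots$ with $V_{n_j,j}\le\underline V+1/j$. Along this subsequence, $\limsup_jV_{n_j,L}\le\underline V$ for every $L$. Since $\det\mathcal I\le(\Phi^*)^s$, inequality (14) gives $\underline V\ge V^*$.

For part 2, if $\overline V=V^*$, then (14) forces $\det\mathcal I=(\Phi^*)^s$ for every limit point $\mathcal I$ of $\mathcal I(\xi_n)$.

For part 3, the law of $W_n$ does not depend on $(\beta,\sigma^2)$, because the coefficients of the $\log S_j^2$ sum to zero. Under $\gamma_0+\lambda/\sqrt n$, the independent variables $\sqrt n\log(S_j^2/\sigma^2)$ converge in law to $N(\lambda^Tz(x_j^*),2/\xi_j^*)$. Hence $W_n$ converges to $N_s(\mathcal I(\xi^*)\lambda,\mathcal I(\xi^*))$.

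The guaranteed power thus converges to that of the chi-squared test with noncentrality parameter $\lambda^T\mathcal I(\xi^*)\lambda$. The indicator of the local blind set converges, off a null set, to that of the ellipsoid $\{\lambda^T\mathcal I(\xi^*)\lambda<\delta_s\}$. Dominated convergence completes the proof. ∎

**Theorem 4.**

*Proof.*

**a) Lower bound.** Fix $\beta$, and let $P_0$ be the law of the whole experiment under $\gamma=0$ and $\sigma=1$. Put

$$
\bar\xi=\frac1n\sum_iP_0(x_i\in\cdot\,),\qquad\bar z=\int z\,d\bar\xi .
$$

Given $\gamma$, put

$$
g(x)=\gamma^T\{z(x)-\bar z\},\qquad v=n\int g^2\,d\bar\xi=2n\,\gamma^T\mathcal I(\bar\xi)\gamma .
$$

Let $P_1$ be the law under $\gamma$ and $\sigma^2=e^{-\gamma^T\bar z}$, so that the variance function is $e^g$. Let $Q$ be the law when the variance function is $\exp(g\,\mathbf 1\{|g|\le1\})$ instead.

The laws $P_1$ and $Q$ agree on the event $A=\{\max_i|g(x_i)|\le1\}$. By the union bound and Markov's inequality, $P_0(A^c)\le v$.

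Since $e^{-g}-1+g\le g^2$ for $|g|\le1$, the chain rule gives $\mathrm{KL}(P_0\|Q)\le v/2$. By Pinsker's inequality, the total variation distance between $P_0$ and $Q$ is at most $\sqrt v/2$. Hence

$$
P_1(\text{accept})\ge Q(\{\text{accept}\}\cap A)\ge1-\alpha-v-\sqrt v/2 .
$$

This exceeds $1-\eta$ when $v<(\eta-\alpha)^2/4$. So $K_n$ contains the set $\{\gamma:n\gamma^T\mathcal I(\bar\xi)\gamma<(\eta-\alpha)^2/8\}$. Part 1 follows because $\Phi(\bar\xi)\le\Phi^*$.

**b) The design and the test.** Put $d=s+1$, and let $J$ be the least positive integer with $2^J\ge\log d$. Then $4^J\le4d$, so $n\ge4a4^J$. The design has $J+1$ blocks.

- Block $0$ consists of $d$ points for which the vectors $(1,z(x))$ have the largest possible absolute determinant. Each point receives $r_0+1$ runs, where $r_0=\lfloor n/(4d)\rfloor$.
- For $1\le j\le J$, block $j$ consists of $a2^j$ independent draws from $\xi^*$. Each draw receives its own $r_j+1$ runs, where $r_j=\lfloor n/(4a4^j)\rfloor$.

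All the $r_j$ are at least $1$, and the total number of runs is at most $n/2+\sum_{j\ge1}n2^{-j-1}=n$. Any remaining runs are ignored.

For a constant $B\ge1$, put $t_0=Bd/\sqrt n$, and $t_j=B4^j/\sqrt n$ for $j\ge1$. Reject $H_0$ if, for some $j$, the logarithms of the sample variances in block $j$ have range greater than $2t_j$.

Let $\mathcal E$ be the event that, for every $j$, each log sample variance in block $j$ is within $t_j$ of the true log-variance. Chernoff's bound gives

$$
P\{|\log(\chi^2_r/r)|>t\}\le2e^{-r(e^{-t}-1+t)/2}\le2e^{-r\min(t,t^2)/6}.
$$

We have $r_0\min(t_0,t_0^2)\ge B\sqrt d/8$, and $r_j\min(t_j,t_j^2)\ge B2^j/(8a)$ for $j\ge1$. Therefore, under every parameter value,

$$
P(\mathcal E^c)\le2d\,e^{-B\sqrt d/48}+\sum_{j\ge1}2a2^je^{-B2^j/(48a)}.
$$

This tends to zero as $B\to\infty$, uniformly in $d$. Fix $B=B(\alpha,\eta)$ so that it is at most $\min\{\alpha,(1-\eta)/2\}$. Under $H_0$ the test accepts on $\mathcal E$, so its size is at most $\alpha$.

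**c) The blind alternatives.** Let $\gamma\in K_n$, and now put $g=\gamma^Tz$. On $\mathcal E$, the test rejects whenever the range of $g$ over some block $j$ exceeds $4t_j$. Hence the range of $g$ over block $0$ is at most $4t_0$.

By Cramer's rule, every vector $(1,z(x))$ is a linear combination of the vectors of block $0$, with coefficients in $[-1,1]$ that sum to $1$. It follows that the range of $g$ over $\mathcal X$ is at most $4dt_0$.

Let $c$ be a median of $g$ under $\xi^*$. Suppose that $\xi^*(g>c+4t_j)\ge2^{-j}$ for some $1\le j\le J$. Then block $j$ contains both a point with $g>c+4t_j$ and a point with $g\le c$, except with probability at most $2e^{-a}\le(1-\eta)/2$. The guaranteed power would then be at least $\eta$, a contradiction. The same argument applies to $\{g<c-4t_j\}$.

Thus $\tilde g=\sqrt n\,(g-c)/(4B)$ satisfies

$$
|\tilde g|\le d^2,\qquad \xi^*(|\tilde g|>4^j)\le2^{1-j}\quad(1\le j\le J).
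$$

Consequently,

$$
\int\log^+|\tilde g|\,d\xi^*\le\Big(1+\sum_{j=1}^{J-1}2^{1-j}\Big)\log4+2^{1-J}\log d^2\le3\log4+4<9 .
$$

For $|\tau|\le1$ we have $1+(\tau+\tilde g)^2\le5\max(1,\tilde g^2)$. Hence

$$
\int\log\{1+(\tau+\tilde g)^2\}\,d\xi^*\le20\qquad(|\tau|\le1). \tag{15}
$$

**d) The volume.** Put $\Gamma=2\mathcal I(\xi^*)$, and define

$$
u_i=\Gamma^{-1/2}\{z(x_i^*)-\bar z^*\},\qquad v_i=\frac{(1,u_i)}{\sqrt d},\qquad c_i=d\,\xi_i^* .
$$

Then $\sum_ic_iv_iv_i^T=I_d$. The design $\xi^*$ is D-optimal for the regressors $(1,z)$, because their moment matrix has determinant $\det\operatorname{Cov}_\xi z$ (Lanteri et al., 2022, Theorem 1). By the equivalence theorem, $1+\|u_i\|^2=d$ at every support point, so the $v_i$ are unit vectors.

For such vectors and weights, the geometric Brascamp–Lieb inequality (Ball, 1989) states that

$$
\int_{\mathbb R^d}\prod_if(v_i\cdot\zeta)^{c_i}\,d\zeta\le\Big(\int_{\mathbb R}f\Big)^d
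$$

for every integrable $f\ge0$. Take $f(t)=(1+d\,t^2)^{-1}$, whose integral is $\pi/\sqrt d$. The integrand is at least $e^{-20d}$ on

$$
M=\Big\{(\tau,\theta)\in\mathbb R\times\mathbb R^s:\ \sum_i\xi_i^*\log\{1+(\tau+\theta\cdot u_i)^2\}\le20\Big\}.
$$

Hence $|M|\le(\pi e^{20}/\sqrt d)^d$.

Let $K'=\{\sqrt n\,\Gamma^{1/2}\gamma/(4B):\gamma\in K_n\}$. For $\theta\in K'$, the difference $\tilde g(x_i^*)-\theta\cdot u_i$ does not depend on $i$. By (15), the section of $M$ over $\theta$ contains an interval of length $2$. Therefore $2|K'|\le|M|$.

Since $\omega_s\ge(2/\sqrt s)^s$ and $d\le2s$, we obtain $R(K')\le(\pi e^{20})^2$. Finally, $R(K')^2=n\Phi^*R(K_n)^2/(8B^2)$. Part 2 follows with $C(\alpha,\eta)=8B^2(\pi e^{20})^4$. ∎
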